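\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\tX{\widetilde X}
\def\tD{\widetilde D}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

\title{Finiteness of the surface singularities with a given Milnor fibre boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:(\C^3,0)\to(\C,0)$ be a reduced germ, with arbitrary singular locus and transversal types. Assume that on each component of $\{f=0\}$ the complement of the singular locus has non--abelian local fundamental group. We prove that the boundary of the Milnor fibre, as an abstract $3$--manifold, determines the embedded topological type of such a germ up to finitely many possibilities. Without the assumption the statement is false.
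\end{abstract}

\maketitle

\section{Introduction}

If $f:(\C^3,0)\to(\C,0)$ has an isolated critical point, then the boundary $\partial F$ of its Milnor fibre is the link of $X=\{f=0\}$. This $3$--manifold does not determine the embedded topological type of $X$, but it leaves only finitely many possibilities. Indeed, it determines the resolution graph \cite{Ne}, and the graph bounds the geometric genus, hence also the Milnor number \cite{La}. By finite determinacy, the germs with bounded Milnor number lie in one algebraic family. Related finiteness theorems for normal surface singularities are proved in \cite{BFNP}.

For a non--isolated singularity $\partial F$ is a graph manifold as well \cite{NSz,MP,FM}, and much work has gone into computing it. N\'emethi and Szil\'ard \cite{NSz} gave a general algorithm. For the image of a finitely determined germ $\Phi:(\C^2,0)\to(\C^3,0)$, N\'emethi and Pint\'er \cite{NP} constructed $\partial F$ from the resolution graph of the double point curve; see also \cite{PT}.

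These computations are motivated by the expectation, stated in \cite{NP}, that $\partial F$ retains much of the germ and can take over the role of the link. Less is known in this converse direction. Michel and Pichon \cite{MP} showed that $\partial F$ differs from the link of the normalization, except possibly when it is a lens space. Sigur\dh sson and Viu--Sos \cite{SV} recover the combinatorics of a line arrangement from $\partial F$. For general germs we know of no earlier bound in terms of $\partial F$, even for the multiplicity. The argument of the isolated case is not available: the plumbing graph is usually indefinite, it does not display the meridians of the singular curves or the transversal types, and $f$ is not finitely determined.

In this note we prove that the finiteness statement nevertheless survives.

\begin{defn}
A reduced germ $f$ is \emph{non--abelian} if, for every irreducible component $X_a$ of $X$, the local fundamental group of $X_a\setminus{\rm Sing}\,X$ is not abelian.
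\end{defn}

For a non--isolated singularity the condition fails only if the normalization of some component is a cyclic quotient of $\C^2$ on which the preimage of the singular locus consists of one or both coordinate axes. It does not restrict the transversal types.

\begin{thm}\label{th:main}
Let $M$ be a closed $3$--manifold. The non--abelian germs $f:(\C^3,0)\to(\C,0)$ whose Milnor fibre boundary is homeomorphic to $M$ have only finitely many embedded topological types. Their multiplicities are bounded as well.
\end{thm}

Consequently $\partial F$ leaves finitely many possibilities for every embedded topological invariant of these germs, for instance for the transversal Milnor numbers and the homotopy type of the Milnor fibre. The same conclusion holds for the images of all finitely determined germs (Corollary \ref{cor:fd}).

The hypothesis cannot be omitted. In Section \ref{s:ex} we give infinite families with constant $\partial F$ in which the local fundamental groups are $\Z$, respectively $\Z^2$. These germs are reducible. We do not decide whether the hypothesis is needed for irreducible germs.

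The proof passes through the resolution graph $\Gamma(f)$ of the normalization of $X$ together with its conductor divisor (see \ref{ss:graph}). For a finitely determined germ this is the graph of the double point curve used in \cite{NP}. For this graph no hypothesis is required.

\begin{thm}\label{th:graph}
The reduced germs $f:(\C^3,0)\to(\C,0)$ with a given graph $\Gamma(f)$ have bounded multiplicity and only finitely many embedded topological types.
\end{thm}

Section \ref{s:prel} fixes the notation. In Section \ref{s:graph} we prove Theorem \ref{th:graph} by regarding $f$ as an arc in a space of plane curves. Section \ref{s:coh} determines the part of $H^1(\partial F)$ that is visible on the tori of the graph decomposition. In Section \ref{s:bd} we use this to show that $\partial F$ allows only finitely many graphs $\Gamma(f)$. Section \ref{s:ex} contains the examples.

(Co)homology has rational coefficients unless stated otherwise. For a nowhere vanishing function $g$ we denote by $[g]\in H^1$ the class of $d\arg(g)/2\pi$.

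\section{Preliminaries}\label{s:prel}

\subsection{}
Let $f=\prod_af_a$ be a reduced germ of multiplicity $m\geq2$, with irreducible factors $f_a$, and let $X_a=\{f_a=0\}$. The linear coordinates $(x,y,z)$ are chosen generically. Let $\Sigma=\bigcup_j\Sigma_j$ be the union of the one--dimensional components of ${\rm Sing}\,X$. Let $\overline X\to X$ be the normalization, and let $D=\bigcup_iD_i\subset\overline X$ be the preimage of $\Sigma$. We write $i\in I_j$ if $D_i$ lies over $\Sigma_j$, and $r_i$ for the degree of $D_i\to\Sigma_j$.

The form
\[
\omega=\frac{dx\wedge dy}{\partial_zf}
\]
has neither zeros nor poles on the smooth part of $X$. Along $D_i$ it has a pole of some order $c_i\geq1$. This order is the conductor exponent of the corresponding branch of the transversal plane curve singularity.

\subsection{The resolution graph of $(\overline X,D)$}\label{ss:graph}
Let $\tX\to\overline X$ be the minimal good resolution of $(\overline X,D)$, where we blow up once any component that would otherwise contain no exceptional curve. Let $E=\bigcup_vE_v$ be the exceptional divisor and $\tD=\bigcup_i\tD_i$ the strict transform of $D$. The curve $E_v$ has genus $g_v$ and self--intersection $-b_v$. The graph $\Gamma(f)$ is the dual graph of $E$, decorated with these numbers, with an arrowhead of weight $c_i$ for each $\tD_i$. It has one connected component for each $X_a$. Arrowheads are counted in the valency $\val(v)$.

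Set
\[
\Theta=-{\rm div}(\omega)-E-\tD=\sum_vq_vE_v+\sum_iq_i\tD_i,\qquad q_i=c_i-1\geq0 .
\]
By adjunction,
\begin{equation}\label{eq:adj}
\Theta\cdot E_v=2-2g_v-\val(v).
\end{equation}
Hence $\Gamma(f)$ determines the integers $q_v$.

We will use the following \emph{maximum principle}. Let $R$ be a rational divisor supported on $E\cup\tD$ whose coefficients along $\tD$ are non--negative. If $R\cdot E_v\leq0$ for every $E_v$ with negative coefficient in $R$, then $R\geq0$. Indeed, write $R=R_+-R_-$ with $R_\pm$ effective and without common components. Then $R_-^2=R_+\cdot R_--R\cdot R_-\geq0$, so $R_-=0$.

\subsection{Nodes and chains}\label{ss:nodes}
In this subsection and the next one we assume $\Sigma\neq\emptyset$. Then every component of $\Gamma(f)$ has an arrowhead. A \emph{node} is a vertex with $g_v>0$ or $\val(v)\geq3$.

Let $M_a$ be the link of the normalization of $X_a$ with an open tubular neighbourhood of the link of $D$ removed. Its fundamental group is the local fundamental group of $X_a\setminus\Sigma$. If the corresponding component of $\Gamma(f)$ has no node, then it is a string, and $M_a$ is a solid torus or $T^2\times[0,1]$.

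If there are nodes, then the rest of the component consists of \emph{chains}. A chain is a string $v_1,\dots,v_s$ attached to a node $v_0$. It is a \emph{leg} if $v_s$ has valency one. Otherwise it leads to a node $v_{s+1}$ (an \emph{inner chain}) or to an arrowhead $v_{s+1}$ (a \emph{tail}); in these two cases we allow $s=0$. We abbreviate $b_{v_k}$ to $b_k$, and similarly for the other decorations. By minimality $b_k\geq2$ for $1\leq k\leq s$, except that a single $(-1)$--curve may join a node to itself.

A node $v$ with its legs defines a Seifert manifold $S_v\subset M_a$ with non--empty boundary. Its singular fibres correspond to the legs, and their orders are the determinants $d\geq2$ of the legs. The base orbifold is orientable and has Euler characteristic
\[
\chi_v=2-2g_v-\val(v)+\sum_{\text{legs at }v}1/d\ \leq\ 0 .
\]
Equality holds only for the disc with two cone points of order $2$. Thus $S_v$ is irreducible, its boundary is incompressible and its fundamental group is not abelian. Since $M_a$ is the union of the $S_v$, the germ $f$ is non--abelian if and only if every component of $\Gamma(f)$ has a node.

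\begin{lemma}\label{lem:Q}
Assume that $f$ is non--abelian. There is a rational divisor $Q\geq\Theta$, equal to $\Theta$ off the legs, such that $Q\cdot E_v=\chi_v$ at the nodes and $Q\cdot E_v=0$ at the other vertices. Every $E_v$ has coefficient at least $1/d_{\max}$ in $Q$, where $d_{\max}$ is the largest determinant of a leg (or $1$ if there are no legs). Moreover, $q_v\geq1$ at every node, and $q_w\geq0$ at every neighbour of a node.
\end{lemma}

\begin{proof}
On a leg of determinant $d$ the equations (\ref{eq:adj}) give
\[
q_k=(d'_kq_0-d''_k)/d,
\]
where $d'_k$ and $d''_k$ are the determinants of the strings $v_{k+1},\dots,v_s$ and $v_1,\dots,v_{k-1}$. Define $Q$ by replacing these coefficients with $d'_kq_0/d$. Since $d''_1=1$, the intersection numbers are as stated.

The exceptional part of $Q$ meets every $E_v$ non--positively. So on each component of $\Gamma(f)$ it is either zero or has positive coefficients only. If it were zero, then a node of that component would have $q_0=0$ and $\chi_v=0$. It would carry a leg with $d=2$, and $q_1=-1/2$ would not be an integer. Hence all exceptional coefficients are positive. Off the legs they are integers, and the remaining claims follow from the displayed formula.
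\end{proof}

\subsection{The decomposition of $\partial F$}\label{ss:dec}
As a Milnor neighbourhood we use $\{|x|\leq\eta\}\times B$, where $B\subset\C^2$ is a Milnor ball of $f|_{x=0}$ and $\eta$ is sufficiently small. By \cite{Si}, see also \cite{NSz,MP},
\[
\partial F=\bigcup_aM_a\ \cup\ \bigcup_jN_j .
\]
Here $N_j$ is the part of $\partial F$ in a tubular neighbourhood of the link of $\Sigma_j$, and it fibres over this link. The fibre $F_j$ lies in a plane $\{x=\text{const}\}$ and is the Milnor fibre of the transversal singularity. It is connected and is not a disc. The boundary of $N_j$ consists of the tori $T_i$, $i\in I_j$, which surround the links of the $D_i$. If $\sigma_i\in H_1(T_i,\Z)$ is the oriented meridian of $D_i$ in $\overline X$, then
\begin{equation}\label{eq:dF}
[\partial F_j]=\sum_{i\in I_j}r_i\sigma_i .
\end{equation}
We denote by $\gamma_v$ a small oriented loop around $E_v$ in $\tX$, regarded as a loop in $\bigcup_aM_a$.

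\section{The germs with a given graph}\label{s:graph}

In this section $f$ is an arbitrary reduced singular germ.

\subsection{The multiplicity}
Let $Z=\sum_v\ell_vE_v$ be the exceptional part of ${\rm div}(x)$ on $\tX$, and put $a_v=-Z\cdot E_v\geq0$. Let $\pi:\tX'\to\tX$ be obtained by blowing up the base points of the ideal $(x,y,z)$ until it becomes an invertible sheaf $\mathcal O(-Z')$. Then $m=-Z'^2$, and each blow--up lowers the self--intersection of the cycle by at least one (compare \cite[\S4]{BFNP}). So $\pi$ consists of at most $m$ blow--ups, and
\begin{equation}\label{eq:al}
\sum_va_v\ell_v=-Z^2\leq m .
\end{equation}

\begin{lemma}\label{lem:mult}
Let $P\geq\Theta$ be an effective rational divisor supported on $E\cup\tD$, with $P\cdot E_v\leq0$ for all $v$.

(a) We have $(m-3)Z\leq P$.

(b) If every $E_v$ has coefficient at least $\epsilon>0$ in $P$, then $\epsilon Z\leq mP$.
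\end{lemma}

\begin{proof}
(a) Define $\Theta'$, $q_v$ and $\ell_v$ on $\tX'$ in the same way as on $\tX$. Logarithmic forms pull back to logarithmic forms, hence $\Theta'\leq\pi^*\Theta\leq\pi^*P$. If $Z'\cdot E_v<0$, then $y/x$ is not constant on $E_v$. Therefore $dx\wedge dy=x\,dx\wedge d(y/x)$ has order exactly $2\ell_v-1$ along $E_v$. The order of $\partial_zf$ is at least $(m-1)\ell_v$, so $q_v\geq(m-3)\ell_v$. Now the maximum principle on $\tX'$ applies to $\pi^*P-(m-3)Z'$.

(b) If $a_v>0$, then $\ell_v\leq m$ by (\ref{eq:al}). So the maximum principle applies to $mP-\epsilon Z$.
\end{proof}

The divisor of $x$ on $\tX'$ has normal crossings. Let $\tau$ be the number of its double points.

\begin{cor}\label{cor:bounds}
The graph $\Gamma(f)$ bounds $m$, $\tau$ and the Milnor number of $f|_{x=0}$.
\end{cor}

\begin{proof}
A divisor $P$ as in Lemma \ref{lem:mult} can be chosen in terms of $\Gamma(f)$, so $m$ is bounded. Hence there are finitely many possibilities for the graph of $\tX'$, for $\Theta'$, and, by negative definiteness, for $Z'$. The strict transform of $\{x=0\}$ consists of $-Z'\cdot E_v$ transversal discs at each $E_v$. This bounds $\tau$. On such a disc the residue of $\omega/x$ has a pole of order $q_v+1+\ell_v$. The sum of these orders is twice the $\delta$--invariant of $f|_{x=0}$, and $\mu\leq2\delta$.
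\end{proof}

Theorem \ref{th:graph} now follows from the next statement, whose proof occupies the rest of the section.

\begin{prop}\label{pr:arcs}
For any $\mu_0$ and $\tau_0$, the germs with $\mu(f|_{x=0})\leq\mu_0$ and $\tau\leq\tau_0$ have finitely many embedded topological types.
\end{prop}

\subsection{The germ as an arc of plane curves}
Fix an integer $N$, large with respect to $\mu_0$. A non--zero polynomial $p(y,z)$ of degree at most $N$ defines a curve $C_p\subset\mathbb P^2$ of degree $N$. Let $\cP$ be the Zariski open set of those $p$ for which $C_p$ is reduced and the sum $\mu(p)$ of its Milnor numbers is at most $\mu_0$. Since $N$ is large, these curves are irreducible, of geometric genus at least $2$. Let $\cP_k\subset\cP$ be the constructible set on which the origin is the only singular point of $C_p$ and has Milnor number $k$.

By finite determinacy and Bertini's theorem, $f|_{x=0}$ is right equivalent to the germ of some $p\in\cP_k$. The polynomials of degree at most $N$ span its Milnor algebra, so they form a versal unfolding. Thus, after a change of coordinates preserving $x$,
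\[
f(x,y,z)=\varphi(x)(y,z)
\]
for an analytic arc $\varphi:(\C,0)\to\cP$ with $\varphi(0)\in\cP_k$.

Recall that in a family of reduced plane curves over a smooth base with constant total Milnor number the singular points do not split \cite{Le}. The family is then Whitney equisingular and has a simultaneous normalization, in which the points over the singular points form an unramified cover of the base \cite{Te,GLS}.

Partition $\cP$ into finitely many smooth irreducible locally closed sets $W$ on each of which $\mu$ is constant. The normalization of $C_p$, marked with the points over ${\rm Sing}\,C_p$, gives a morphism from $W$ to a moduli space $M_{g,r}/\mathfrak S_r$ of curves with unordered marked points. Let $\overline W$ be the closure of $W$ in $\cP$. Choose a resolution $\rho:V\to\overline W$, an isomorphism over $W$, with the following two properties:
\begin{itemize}
\item the morphism extends to $\psi:V\to\overline M_{g,r}/\mathfrak S_r$;
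\item the closed set $\Delta\subset V$ on which $\mu\circ\rho$ exceeds $\mu|_W$ is a simple normal crossing divisor (possibly empty).
\end{itemize}
For one of the strata we have $\varphi(x)\in W$ for all small $x\neq0$, and then $\varphi$ lifts to an arc $\tilde\varphi$ in $V$. We sort these arcs by their orders of contact with $\Delta$, as is usual in the study of arc spaces (see e.g.\ \cite{DL}).

\subsection{The orders of contact}

\begin{lemma}\label{lem:bdry}
The map $\psi$ sends $\Delta$ into the boundary of the moduli space.
\end{lemma}

\begin{proof}
Suppose not. Restricting to a suitable curve in $V$ and making a base change, we get a family $\mathcal Y$ of curves $Y_t$ from $\cP$ over a disc, with $\mu(Y_0)>\mu(Y_t)$ for $t\neq0$. We also get a smooth family $\mathcal C$ with disjoint sections, which over $t\neq0$ is the marked normalization of $\mathcal Y$.

A resolution of $\mathcal Y$ is obtained from the minimal model $\mathcal C$ by blowing up points. The strict transform of $Y_0$ is not rational, so it is the strict transform of the central fibre of $\mathcal C$. Hence the maps to $\mathcal Y$ and to $\mathcal C$ contract the same curves, and $\mathcal C$ is the normalization of $\mathcal Y$.

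The support of the conductor divisor on $\mathcal C$ is the union of the sections. By adjunction this divisor restricts to the conductor of each $Y_t$, including $Y_0$. So exactly one section passes through each point over ${\rm Sing}\,Y_0$.

Take a singular point of $Y_0$ with $s$ branches. In a Milnor ball around it, a nearby $Y_t$ is the image of $s$ discs, each containing exactly one marked point. By conservation of intersection numbers any two of the images meet, and they can meet only at the images of the marked points. Hence $Y_t$ has exactly one singular point in the ball. It has $s$ branches and the same $\delta$--invariant as the point of $Y_0$, so it has the same Milnor number $2\delta-s+1$. This contradicts $\mu(Y_0)>\mu(Y_t)$.
\end{proof}

\begin{lemma}\label{lem:contact}
There is a constant $C$, depending only on $V$, such that $\tilde\varphi\cdot\Delta\leq C\tau$.
\end{lemma}

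\begin{proof}
Let $\mathcal B$ be an effective Cartier divisor whose support is the boundary of the moduli space. By Lemma \ref{lem:bdry} we have $\Delta\leq\psi^*\mathcal B$. Assume that the marked normalizations of the curves $C_{\varphi(x)}$ acquire a stable model after the base change $x=t^R$. Say that a node with local equation $uw=t^h$ has thickness $h/R$. Then $\tilde\varphi\cdot\psi^*\mathcal B$ is at most a fixed multiple of the sum of the thicknesses of the nodes of the stable model.

The total space of the family $C_{\varphi(x)}$ is $X$ near the origin, and is smooth over the $x$--disc at the other points of the central fibre. Replace $X$ by $\tX'$. The new central fibre has normal crossings and $\tau$ double points, and the marked divisor is transversal to it. Let $R$ be a common multiple of the multiplicities of its components. After base change and normalization we obtain a family of nodal curves with disjoint sections. A double point with multiplicities $\ell,\ell'$ gives $e=\gcd(\ell,\ell')$ nodes of thickness $e/\ell\ell'$, so it contributes at most $1$ to the sum. Passing to the stable model does not increase the sum.
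\end{proof}

\subsection{Proof of Proposition \ref{pr:arcs}}
For a set $J$ of components of $\Delta$, let $\Delta_J^\circ\subset V$ be the set of points that lie on exactly these components. The constructible sets $\Delta_J^\circ\cap\rho^{-1}(\cP_k)$ have finitely many connected components in total. Let $S$ be one of them. By Lemma \ref{lem:contact} it suffices to show that, for arcs centred in $S$, the topological type depends only on the orders of contact with the members of $J$. As $S$ is connected, we may verify this near a point $s\in S$.

By Whitney equisingularity there is a ball $B\subset\C^2$ which is a Milnor ball of $\rho(s')$ for all $s'\in S$ near $s$. Take a small polydisc $U\subset V$ around $s$ in which $\Delta$ is a union of coordinate hyperplanes. We may assume that all the curves $C_{\rho(v)}$, $v\in U$, are transversal to $\partial B$.

Let $\mathbb D=\{|x|\leq\eta\}$. To a smooth map $h:(\mathbb D,\partial\mathbb D)\to(U,U\setminus\Delta)$ associate the set
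\[
K_h=\{(x,y,z)\in\partial(\mathbb D\times B)\ :\ \rho(h(x))(y,z)=0\}.
\]
If $h$ is an arc centred in $S\cap U$ and $\eta$ is small, this is the embedded link of the corresponding germ. The curves are transversal to $\partial B$ over $U$ and Whitney equisingular over $U\setminus\Delta$. So, by Thom's first isotopy lemma, the homeomorphism type of the pair $(\partial(\mathbb D\times B),K_h)$ depends only on the homotopy class of $h$ as a map of pairs. Since $U$ is contractible and $\pi_1(U\setminus\Delta)=\Z^J$, the class of an arc is given by its orders of contact. This proves Proposition \ref{pr:arcs} and Theorem \ref{th:graph}. \qed

\section{The first cohomology of $\partial F$}\label{s:coh}

\subsection{}
Assume $\Sigma\neq\emptyset$. The factors $f_a$ do not vanish on $\partial F$, and there $\sum_a[f_a]=0$. Hence, if $E_v$ lies over $X_a$,
\begin{equation}\label{eq:fa}
\Big(\sum_bt_b[f_b]\Big)(\gamma_v)=\sum_{b\neq a}(t_b-t_a)\ord_{E_v}(f_b).
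\end{equation}

\begin{prop}\label{pr:coh}
For every $\lambda\in H^1(\partial F)$ there are rational numbers $t_b$ such that $\lambda$ and $\sum_bt_b[f_b]$ agree on all the loops $\gamma_v$ and $\sigma_i$.
\end{prop}

In particular, for irreducible $f$ these loops are torsion in $H_1(\partial F,\Z)$. For homogeneous germs compare the computations of \cite{NSz}. The proof is an elementary variant of the usual weight arguments on the dual complex of a degeneration.

\subsection{The classes on the non--compact divisors}
Let $U_j$ be the complement of $X$ in a tubular neighbourhood of the link of $\Sigma_j$ in the $5$--sphere. It contains $N_j$.

\begin{lemma}\label{lem:tube}
The groups $H^1(U_j)$ and $H^1(N_j)$ have the same image in $H^1(\partial N_j)$.
\end{lemma}

\begin{proof}
The space $U_j$ fibres over a circle, and the fibre is the complement of the transversal curve in a ball. So $H_1(U_j)$ has a basis consisting of a section and of one small loop around each sheet of $X$; the sheets are indexed by $I_j$. A cohomology class with values $t_i$ on these loops takes on $\sigma_i$ the value $\sum_{i'\neq i}(t_{i'}-t_i)n_{ii'}$. Here $n_{ii'}>0$ is the intersection multiplicity of one transversal branch belonging to $i$ with all those belonging to $i'$.

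If the class vanishes on $\partial N_j$, then, looking at a maximal $t_i$, we see that all the $t_i$ are equal. Modulo $[f]$ the class then comes from the base circle, hence it is a multiple of $[f]$. Thus the image of $H^1(U_j)$ has dimension $|I_j|$. It is contained in the image of $H^1(N_j)$, which by duality has dimension $\frac12b_1(\partial N_j)=|I_j|$.
\end{proof}

Let $Y$ be an embedded resolution of $X$ over a small Milnor neighbourhood, obtained by blowing up smooth centres over ${\rm Sing}\,X$, and write ${\rm div}(f)=\sum_km_kG_k$. We arrange that the preimage of $0$ is a divisor and that all intersections of components are connected. Then $H^1(Y)=0$, the group $H^2(Y)$ is spanned by the exceptional divisors, and $Y$ has the cohomology of $\bigcup_kG_k$.

A non--compact $G_k$ is either the strict transform of some $X_a$, or it lies over some $\Sigma_j$. A double curve $G_k\cap G_l$ is non--compact exactly when both components are. In that case it is a disc containing exactly one triple point, and the third component through this point is compact. We call a vertex or an edge of the dual complex compact if the corresponding stratum is compact.

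Fix $\lambda\in H^1(\partial F)$. For each non--compact $G_k$ we define a class $\lambda_k$ on $G_k^\circ=G_k\setminus\bigcup_{l\neq k}G_l$, and we identify it with its pull--back to a punctured tubular neighbourhood.
\begin{itemize}
\item If $G_k$ is the strict transform of $X_a$, then $G_k^\circ$ retracts onto $M_a$. We set $\lambda_k=\lambda|_{M_a}$.
\item For each $j$ choose, by Lemma \ref{lem:tube}, a class on $U_j$ that agrees with $\lambda$ on $\partial N_j$. If $G_k$ lies over $\Sigma_j$, subtract a multiple of $[f]$ so that the class vanishes on a small loop around $G_k$. It then descends to the part of $G_k^\circ$ over the link of $\Sigma_j$, which is a deformation retract of $G_k^\circ$. This is $\lambda_k$.
\end{itemize}
For every neighbour $l$ of $k$, write the value of $\lambda_k$ on a small loop around $G_l$ as $m_lu_{kl}$.

A punctured neighbourhood of a non--compact double curve $G_k\cap G_l$ has the homotopy type of a $3$--torus. There $\lambda_k-\lambda_l$ is a multiple of $[f]$. This is clear if both components are exceptional. Otherwise it holds because the two classes agree on the fibre $T_i$ of $\arg f$. Let $G_h$ be the third component at the triple point. Evaluating on the loops around $G_l$, $G_k$ and $G_h$, we find that the multiple is $u_{kl}$ and that
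\begin{equation}\label{eq:u}
u_{lk}=-u_{kl},\qquad u_{kh}-u_{lh}=u_{kl}.
\end{equation}
So $u$ is an alternating $1$--cochain, defined on the edges with at least one non--compact vertex.

\subsection{Proof of Proposition \ref{pr:coh}}
For a $1$--cochain $w$ consider the divisors
\[
L_k(w)=\sum_{l\neq k}m_lw_{kl}\,G_l|_{G_k}.
\]
If $G_k$ is non--compact, then $L_k(u)$ is the residue of $\lambda_k$, so it is numerically trivial. The relation $\sum_lm_lG_l\sim0$ gives two formulas. For a $0$--cochain $s$, with $(\delta s)_{kl}=s_l-s_k$,
\begin{equation}\label{eq:L0}
L_k(\delta s)\sim\Big(\sum_lm_ls_lG_l\Big)\Big|_{G_k}.
\end{equation}
For a compact double curve $C=G_k\cap G_l$, with $(\delta w)_{klh}=w_{kl}+w_{lh}+w_{hk}$,
\begin{equation}\label{eq:L1}
L_l(w)\cdot C-L_k(w)\cdot C=\sum_hm_h(\delta w)_{klh},
\end{equation}
where the sum runs over the triple points on $C$.

\emph{Step 1. There is a cochain $w$, equal to $u$ on the non--compact edges, such that all the $L_k(w)$ are numerically trivial.}

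Among the cochains equal to $u$ on the non--compact edges, choose one that minimizes
\[
\|\delta w\|^2=\sum_{\text{triangles}}m_km_lm_h\,(\delta w)_{klh}^2 .
\]
Then the right hand side of (\ref{eq:L1}) vanishes for every compact edge. So the classes $L_k(w)\in H^2(G_k)$ agree on all double curves. The triple intersections are points, hence by the Mayer--Vietoris spectral sequence these classes come from $H^2(\bigcup_kG_k)=H^2(Y)$. That is, they are the restrictions of an exceptional divisor $R=\sum_km_ks_kG_k$.

On a curve in $G_k$ lying over a general point of $\Sigma_j$, the divisors $L_k(w)$ and $L_k(u)$ have the same degree, namely zero. The exceptional curves in a transversal slice have a negative definite intersection matrix, so $R$ has no non--compact component. By (\ref{eq:L0}) the cochain $w-\delta s$ has the required properties. We denote it again by $w$.

\emph{Step 2. The cochain $w$ extends $u$, and $\delta w=0$.}

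For non--compact $G_k$ the divisor $L_k(w)-L_k(u)$ is compact and numerically trivial. If $G_k$ is a strict transform, it is zero by negative definiteness, and we put $\epsilon_k=0$. If $G_k$ lies over $\Sigma_j$, then by Zariski's lemma it equals $\epsilon_k\,{\rm div}(x|_{G_k})$ for some $\epsilon_k\in\Q$.

Let $kl$ be a non--compact edge, lying in the triangle $klh$, and let $e_{kl}>0$ be the degree of $x$ on $G_k\cap G_l$. Intersecting with this curve gives $m_h(w_{kh}-u_{kh})=\epsilon_ke_{kl}$. The same holds for $l$, so by (\ref{eq:u})
\[
m_h(\delta w)_{klh}=(\epsilon_l-\epsilon_k)e_{kl}.
\]
Consider the $2$--chain $\xi=\sum m_km_lm_h(\delta w)_{klh}[klh]$. By (\ref{eq:L1}) its boundary has no compact edges, hence
\[
\partial\xi=\sum_{\text{non--compact edges}}m_km_le_{kl}(\epsilon_l-\epsilon_k)[kl].
\]
This cycle pairs to zero with the coboundary of $\epsilon$, which means that $\sum m_km_le_{kl}(\epsilon_l-\epsilon_k)^2=0$. Every non--compact vertex is joined to a strict transform by non--compact edges, so all the $\epsilon_k$ vanish. Thus $w$ extends $u$, and $\partial\xi=0$. Finally $\|\delta w\|^2=\langle\delta w,\xi\rangle=\langle w,\partial\xi\rangle=0$.

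\emph{Step 3.} The first cohomology of the dual complex injects into $H^1(\bigcup_kG_k)=0$. So $w=\delta s$ for some $s$, and by (\ref{eq:L0}) the divisor $\sum_km_ks_kG_k$ is numerically trivial. Let $t_b$ be the value of $s$ at the strict transform of $X_b$. A numerically trivial exceptional divisor is zero, hence
\[
\sum_km_ks_kG_k=\sum_bt_b\,{\rm div}(f_b).
\]
On the strict transform of $X_a$, the value of $\lambda$ on a loop around $G_l$ is therefore
\[
m_l(s_l-t_a)=\sum_{b\neq a}(t_b-t_a)\ord_{G_l}(f_b).
\]
This is also the value of $\sum_bt_b[f_b]$. The strict transforms form a good resolution of $(\overline X,D)$ which dominates $\tX$, so these loops include all the $\gamma_v$ and $\sigma_i$. \qed

\section{The boundary of the Milnor fibre}\label{s:bd}

\subsection{}
By Theorem \ref{th:graph}, the next statement implies Theorem \ref{th:main}.

\begin{thm}\label{th:bd}
The non--abelian germs with $\partial F$ homeomorphic to $M$ have only finitely many graphs $\Gamma(f)$.
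\end{thm}

For isolated singularities the oriented link determines the graph \cite{Ne}. So suppose that $f^{(1)},f^{(2)},\dots$ are non--isolated non--abelian germs with boundary $M$ and with pairwise distinct graphs. We will pass to subsequences repeatedly, renumbering each time. `Bounded' and `constant' refer to the dependence on the index $n$ of the sequence.

\subsection{The tori}\label{ss:tori}
Let $\cT\subset\partial F$ consist of the tori $T_i$, which correspond to the tails, and of one torus for each inner chain. It cuts $\partial F$ into the pieces $S_v$ and $N_j$. These are irreducible with incompressible boundary. Hence $M$ is irreducible and $\cT$ is incompressible. No $S_v$ is homeomorphic to $T^2\times[0,1]$, and no two of the $N_j$ are adjacent. Therefore at most two tori of $\cT$ are parallel to each other.

If all the $\chi_v$ were zero and all the $F_j$ were annuli, then all the $q_i$ would vanish and we would get $Q=0$, against Lemma \ref{lem:Q}. So the group of some piece, and hence $\pi_1(M)$, contains a non--abelian free group. Thus the geometric pieces of the graph manifold $M$ are Seifert manifolds over hyperbolic orbifolds.

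Every system of disjoint incompressible tori is isotopic to a union of vertical tori in these pieces \cite{Wa1,NS}, so it is given by systems of simple closed curves on the bases. A base has only finitely many systems of essential, pairwise non--parallel curves up to the homeomorphisms which fix the boundary and the cone points. These homeomorphisms lift to $M$. Hence there are finitely many pairs $(M,\cT)$ up to homeomorphism.

We may therefore identify all the oriented manifolds $\partial F^{(n)}$ with $M$ in such a way that $\cT$ and the pieces $S_v$ and $N_j$ are constant. The manifold $S_v$ has only one Seifert fibration with orientable base, up to isotopy \cite{Wa1}. So we may also assume that the oriented fibres $\gamma_v$ are constant. Then $g_v$, $\val(v)$ and $\chi_v$ are constant at the nodes. The legs are determined by the Seifert invariants, and the inner chains by the two fibres on the corresponding torus, so these are constant too. It remains to control the tails, the weights $c_i$, and the numbers $b_v$ at the nodes. Note that the fibrations of the $N_j$ over the circle may still vary.

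\subsection{The class of $\omega$}
Let $T\subset\cT$ be the torus of an inner chain or tail $v_0,\dots,v_{s+1}$. The small loops around the corresponding curves give classes $\gamma_0,\dots,\gamma_{s+1}\in H_1(T,\Z)$; for a tail, $\gamma_{s+1}=\sigma_i$. They satisfy
\begin{equation}\label{eq:rec}
\gamma_{k-1}+\gamma_{k+1}=b_k\gamma_k\quad(1\leq k\leq s),\qquad \gamma_k\cdot\gamma_{k+1}=1\quad(0\leq k\leq s).
\end{equation}
Here $T$ is oriented as a boundary component of $S_{v_0}$, with the same sign convention for all chains. By (\ref{eq:adj}) the numbers $q_k$ satisfy the same recursion. So there is a class
\[
\theta\in H^1(\cT,\Z),\qquad \theta(\gamma_k)=q_k .
\]

\begin{prop}\label{pr:theta}
After passing to a subsequence, $\theta$ is constant.
\end{prop}

\begin{proof}
We first compute $\theta$ on the classes that bound in a piece.

The kernel of $H_1(\partial S_v)\to H_1(S_v)$ is spanned by the differences of the fibres on the boundary tori and by
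\[
\beta_v=\sum\gamma_1-\Big(b_v-\sum_{\text{legs at }v}d'_1/d\Big)\gamma_v ,
\]
where the first sum runs over the inner chains and tails starting at $v$. Modulo the differences of fibres, $\beta_v$ is the only element of the kernel with $\gamma_v\cdot\beta_v=1$ on every boundary torus. Thus it is constant modulo these differences. The class $\theta$ vanishes on the differences, and $\theta(\beta_v)=Q\cdot E_v=\chi_v$. So $\theta$ is constant on the kernel.

On $N_j$ the form $x\,dy/\partial_zf$ trivializes the tangent bundle along the fibres $F_j$. Take local coordinates $(p,w)$ at the point $E\cap\tD_i$, with $E=\{p=0\}$ and $\tD_i=\{w=0\}$. There $\omega$ is a unit times $p^{-q_s}w^{-q_i}\,\frac{dp}p\wedge\frac{dw}w$. We realize $T_i$ as a torus with $|w|\ll|p|$, on which $dx/x$ is close to a positive multiple of $dp/p$. Evaluating the trivializing form on the vector field tangent to $\partial F_j$ then gives a map $T_i\to\C^*$ of class $-\theta$.

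Consequently, the Euler class of the tangent bundle along the fibres, relative to this vector field, takes the value $\pm\theta(\partial S)$ on any $S\in H_2(N_j,\partial N_j;\Z)$. By Thurston's inequality \cite{Th}, the Euler class of a fibration over the circle whose fibre has non--positive Euler characteristic is bounded by the Thurston norm. So
\[
|\theta(\partial S)|\leq\|S\| .
\]
The right hand side depends only on the manifold $N_j$. Applying this to a basis and passing to a subsequence, we make $\theta$ constant on the kernel of $H_1(\partial N_j)\to H_1(N_j)$.

Now $\theta^{(n)}-\theta^{(1)}$ extends over every piece, and hence to a class in $H^1(M)$. The loops $\gamma_k$ span $H_1(\cT)$. So Proposition \ref{pr:coh}, applied to $f^{(1)}$, gives numbers $t_b=t_b^{(n)}$ with
\[
\theta^{(n)}-\theta^{(1)}=\sum_bt_b\,[f_b^{(1)}]\big|_{\cT}.
\]
Choose $a$ with $t_a$ maximal, and a node $v$ over $X_a$. By (\ref{eq:fa}) and Lemma \ref{lem:Q},
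\[
\sum_{b\neq a}(t_a-t_b)\ord_{E_v}(f_b^{(1)})=q_v^{(1)}-q_v^{(n)}<q_v^{(1)}.
\]
The orders are positive, so the differences of the $t_b$ are bounded. Since $\sum_b[f_b^{(1)}]=0$, the integral classes $\theta^{(n)}$ are bounded.
\end{proof}

\subsection{The nodes}
Now $q_v=\theta(\gamma_v)$ is constant at each node. Apply Lemma \ref{lem:mult} with $P=Q$. It gives $m\leq q_v+3$ and $\ell_v\leq m\,d_{\max}\,q_v$ at every node. So there is a constant $\Lambda$ which bounds $m$ and the $\ell_v$ at the nodes.

Along any chain we have
\begin{equation}\label{eq:ell}
\ell_{k-1}+\ell_{k+1}=b_k\ell_k-a_k\qquad(1\leq k\leq s),
\end{equation}
where $\ell_{s+1}=0$ for legs and tails. If all $b_k\geq2$, then the maximum of the $\ell_k$ is attained at an end or at a vertex with $a_k>0$. By (\ref{eq:al}) it is at most $\Lambda$. On a $(-1)$--curve joining a node to itself, $\ell_1\leq3\Lambda$.

At a node, $b_v\ell_v=a_v+\sum_w\ell_w$, with the sum taken over the adjacent edges. Hence $b_v$ is bounded, and we make it constant. By (\ref{eq:adj}) the sum $\sum_wq_w$ is then constant. Its terms are non--negative by Lemma \ref{lem:Q}, so each of them is bounded.

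On a tail, the class $\gamma_1$ is determined by $\gamma_0\cdot\gamma_1=1$ and $\theta(\gamma_1)=q_1$, because $\theta(\gamma_0)\neq0$. So we may assume that $\gamma_0$ and $\gamma_1$ are constant on every tail.

\subsection{The tails}
Summing (\ref{eq:ell}) along a tail with $s\geq1$ and using (\ref{eq:al}), we get
\[
\sum_{k=1}^s(b_k-2)\leq\sum_{k=1}^s(b_k-2)\ell_k=\sum_{k=1}^sa_k+\ell_0-\ell_1-\ell_s\leq2\Lambda .
\]
So, after passing to a subsequence, each tail is of one of two types:
\begin{enumerate}
\item[(i)] the string $(b_1,\dots,b_s)$ is constant;
\item[(ii)] it begins with a constant, possibly empty, string $(b_1,\dots,b_p)$, followed by at least $s_n$ entries equal to $2$, where $s_n\to\infty$.
\end{enumerate}
In case (i) the meridian $\sigma_i$ is constant. In case (ii) it moves in a definite direction, as in the ascending chain conditions for Hirzebruch--Jung strings (compare \cite{Al}).

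\begin{lemma}\label{lem:acc}
For a tail of type (ii) we have $\sigma_i^{(1)}\cdot\sigma_i^{(n)}>0$ for all large $n$.
\end{lemma}

\begin{proof}
The classes $\gamma_p$ and $\kappa=\gamma_{p+1}-\gamma_p$ are constant, and $\gamma_p\cdot\kappa=1$. For $k\geq p$ write $\gamma_k=\alpha_k\gamma_p+\beta_k\kappa$. We have $\alpha_p=\alpha_{p+1}=1$ and all $b_k\geq2$, so by (\ref{eq:rec}) the sequence $\alpha_k$ is non--decreasing, hence positive. Since $\gamma_k\cdot\gamma_{k+1}=1$, the slopes $\beta_k/\alpha_k$ increase with $k$. Along the string of $2$'s we have $\gamma_{p+k}=\gamma_p+k\kappa$. Therefore the slope of $\sigma_i^{(n)}=\gamma_{s+1}$ is finite and at least $s_n$. For large $n$ it exceeds the slope of $\sigma_i^{(1)}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:bd}]
By (\ref{eq:dF}), the class $\sum_{i\in I_j}r_i^{(n)}\sigma_i^{(n)}$ bounds in $N_j$ for every $n$. Two classes in $H_1(\partial N_j)$ which bound in $N_j$ have intersection number zero. All the tori $T_i$ are oriented from the side opposite to $N_j$, so
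\[
\sum_{i\in I_j}r_i^{(1)}r_i^{(n)}\ \sigma_i^{(1)}\cdot\sigma_i^{(n)}=0 .
\]
Tails of type (i) contribute zero. By Lemma \ref{lem:acc}, tails of type (ii) contribute positively for large $n$. Hence every tail is of type (i). Then the weights $c_i=1+\theta(\sigma_i)$ are constant as well. So the whole graph $\Gamma(f^{(n)})$ is constant, a contradiction.
\end{proof}

\subsection{Consequences}
By \ref{ss:tori}, the Milnor fibre boundary of a non--isolated non--abelian germ is a Haken manifold. A closed Haken manifold is determined among closed irreducible manifolds by its fundamental group \cite{Wa2}. This gives the following form of the theorem.

\begin{cor}
The non--isolated non--abelian germs with a given group $\pi_1(\partial F)$ have finitely many embedded topological types.
\end{cor}

For the germs studied in \cite{NP} there are no exceptions.

\begin{cor}\label{cor:fd}
The images of the finitely determined germs $\Phi:(\C^2,0)\to(\C^3,0)$ with a given Milnor fibre boundary have finitely many embedded topological types.
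\end{cor}

\begin{proof}
Here $\overline X=\C^2$ and all $c_i=1$. If $D$ is neither smooth nor an ordinary double point, then its resolution graph has a node, and Theorem \ref{th:main} applies. The two remaining graphs are covered by Theorem \ref{th:graph}.
\end{proof}

\section{Examples}\label{s:ex}

In the first two examples $f$ is weighted homogeneous. So the interior of its Milnor fibre is diffeomorphic to the affine surface $\{f=1\}$, and $\partial F$ has the homotopy type of the end of this surface. In both cases the homotopy type determines the closed $3$--manifold.

\subsection{An infinite family with groups $\Z$}
Let $f=z(y^n-xz^{n-1})$, $n\geq2$. The singular locus is the $x$--axis, and its complement in either component is $\C\times\C^*$. The equation $f=1$ forces $z\neq0$ and can be solved for $x$. Hence $\{f=1\}\simeq\C\times\C^*$, and $\partial F\simeq S^1\times S^2$ for all $n$. The transversal Milnor number tends to infinity with $n$, so infinitely many topological types occur.

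\subsection{An infinite family with groups $\Z^2$}
Let $f=xyz(x^n+yz^2)$, $n\geq2$. The singular locus is the union of the three axes, and its complement in each of the four components is $(\C^*)^2$. The functions $x$, $u=x^{n+1}yz$ and $w=xy^2z^3$ are coordinates on $(\C^*)^3$, and $f=u+w$. Hence
\[
\{f=1\}\simeq\C^*\times(\C\setminus\{0,1\}),
\]
and $\partial F$ is the product of a circle with the closed surface of genus two for all $n$. The transversal type along the $z$--axis is $D_{2n+2}$, so the topological types are pairwise distinct.

\subsection{Cones}
Let $f$ be a reduced homogeneous polynomial of degree $m$ defining a singular curve $C\subset\mathbb P^2$. The graph $\Gamma(f)$ has one vertex for each component of $C$, with one arrowhead for each of its local branches at the singular points of $C$. So $f$ is non--abelian exactly when every rational component has at least three such branches. At each vertex $\ell_v=1$ and $q_v=m-3$, hence Lemma \ref{lem:mult}(a) is sharp.

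For a line arrangement the condition says that every line contains at least three intersection points. In \cite{SV} the boundary of an arrangement is compared with those of other arrangements. Theorem \ref{th:main} compares it with those of all non--abelian germs.

\subsection{Finiteness cannot be replaced by uniqueness}
This is classical already for isolated singularities. The links of $x^2+y^7+z^{14}$ and $x^3+y^4+z^{12}$ are both the circle bundle of Euler number $-1$ over the surface of genus $3$, while the Milnor numbers are $78$ and $66$.

\end{document}
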